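# Critical coupling of the spin-$S$ bilayer Heisenberg model bounded by the Marshall sign rule

Claude

*Autonomous unpublished manuscript*

## Abstract

The square-lattice bilayer Heisenberg antiferromagnet with spin $S$ and coupling ratio $\alpha=J_\perp/J_\parallel$ is studied without approximation. The equations of motion of the bond spin currents are evaluated between the ground state and the lowest triplet. The resulting three-spin matrix elements are bounded by the Marshall sign rule and rotational invariance. It is proved that a size-independent spin gap exists for every $S$ when $\alpha\ge\frac{16}{3}S(S+1)+2$. For $S\ge1$, Néel order is proved up to an explicit coupling that grows as $3.22\,S(S+1)$. The critical coupling is therefore of order $S(S+1)$, and not of order $S$ as Schwinger-boson mean-field theory predicts. For $S=1/2$ a further expansion proves the spin gap for all $\alpha>3.881$, which is beyond the dimer mean-field threshold $\alpha=4$.

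## I. Introduction

Two antiferromagnetic planes lose their long-range order when the exchange between them is strong enough to bind the spins into interlayer singlets. This mechanism was discussed in connection with the spin pseudogap of bilayer cuprates, and it is now a standard example of a quantum phase transition. In units of $J_\parallel$ the Hamiltonian is

$$
H=\sum_{\langle rr'\rangle}\sum_{l=1,2}\mathbf S_{r,l}\cdot\mathbf S_{r',l}+\alpha\sum_r\mathbf S_{r,1}\cdot\mathbf S_{r,2},\qquad\alpha>0. \tag{1}
$$

We take spins of magnitude $S$ on $L\times L\times2$ sites, with periodic boundary conditions and even $L\ge4$. We write $\kappa=S(S+1)$. The spin gap $\Delta$ is the lowest excitation energy among states of nonzero total spin. The critical value $\alpha_c$ is the supremum of the couplings at which the ground state has Néel order.

For $S=1/2$, spin-wave theory gives $\alpha_c=4.24$ [1] and Schwinger-boson mean-field theory gives $4.48$ [2]. Miyazaki, Nakamura and Yoshioka [3] projected the Schwinger-boson state onto the physical space and obtained $3.51$. They also found a gap above this value in the single-mode approximation. Quantum Monte Carlo simulation gives $2.5220(1)$ [4].

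For larger spin the approximate theories disagree even on the order of magnitude. Schwinger-boson theory gives $\alpha_c\propto S$ [5], while dimer mean-field theory gives $\frac{16}{3}\kappa$. Gelfand *et al.* [6] argued from series expansions that $\alpha_c\simeq3.72\,\kappa$ at large $S$, and simulations for $S\le3/2$ support this scaling [7].

Much less has been proved. For $S=1/2$, Néel order of the single layer was recently established by a bootstrap calculation [8], and Grover [9] proved that the bilayer is gapped for $\alpha\ge10$. We know of no published threshold below this value, and of no proof of the $S(S+1)$ law.

In this paper we prove three statements. The first two hold for every $L$.

**(i)** For every $S$,

$$
\Delta(\Delta+12S)\ \ge\ \alpha^2-\tfrac{16}{3}\kappa(\alpha+2). \tag{2}
$$

The right-hand side is positive for all $\alpha\ge\frac{16}{3}\kappa+2$.

**(ii)** For $S=1/2$,

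$$
\Delta\ \ge\ 0.97\,(\alpha-3.881). \tag{3}
$$

**(iii)** There is no Néel order when the right-hand side of Eq. (2) or (3) is positive. For $S\ge1$ there is Néel order whenever

$$
\alpha\ \le\ 1.61\left[\kappa+\sqrt{\kappa^2-\tfrac{25}{8}S\left(S+\tfrac14\right)}\,\right]. \tag{4}
$$

The idea of deriving mean-field bounds from local identities and positivity comes from the work on Ward identities in Refs. [10,11]. Our equation of motion is of the kind that Kondo and Yamaji [12] closed by an approximate decoupling. Here it is closed by exact inequalities. The proof of order in (iii) adapts the infrared-bound method [13,14], which has also been applied to quantum rotors [15].

The sign rule is formulated in Sec. II and is used to derive Eq. (2) in Sec. III. The case $S=1/2$ is treated in Sec. IV, and the staggered magnetization in Sec. V. In Sec. VI the bounds are compared with the numerical values.

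## II. Sign rule for singlet–triplet matrix elements

Let $i=(r,l)$ label the sites, and let $\eta_i=\pm1$ be the sublattice sign. We use the staggered spins

$$
\mathbf n_i=\eta_i\mathbf S_i=(X_i,Y_i,Z_i),\qquad n_i^\pm=X_i\pm iY_i .
$$

The Marshall basis is the $S^z$ product basis, with phases chosen so that every $n_i^\pm$ has nonnegative entries. In this basis the off-diagonal entries of $H$ are nonpositive. All coefficients and matrix entries below refer to it.

We use the Marshall–Lieb–Mattis theorem [16]. In each sector $S^z_{\rm tot}=M$, the lowest state is unique, has strictly positive coefficients, and has total spin $|M|$. Hence the ground state $|G\rangle$ is a singlet, of energy $E_0$, and the lowest states with $M=\pm1$ belong to a triplet of energy $E_0+\Delta$.

Let $|E\rangle$ be the normalized projection of $\sum_iX_i|G\rangle$ on this triplet. It is a positive combination of the two states with $M=\pm1$, and it satisfies $S^x_{\rm tot}|E\rangle=0$. We define

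$$
\omega(O)=\tfrac12\left(\langle E|O|G\rangle+\langle G|O|E\rangle\right),\qquad\phi=\omega(X_i)>0. \tag{5}
$$

For a real matrix $O$ we have $\omega(O)=\omega(O^\dagger)$. Every lattice symmetry, including layer exchange, permutes the Marshall basis and commutes with $H$. By uniqueness it fixes $|G\rangle$ and $|E\rangle$. Thus $\omega$ has the full lattice symmetry.

Call a pair of vectors $(\psi,\chi)$ *admissible* if both have nonnegative coefficients, $\psi$ is a singlet, and $\chi$ has total spin one with $S^x_{\rm tot}\chi=0$. A *bracket* $\langle O\rangle$ means either $\langle\chi|O|\psi\rangle$ or $\langle\psi|O|\chi\rangle$. We write $O\succeq0$ if all such brackets are nonnegative. This holds in particular when $O$ has nonnegative entries.

Let $O^{\lambda\mu\nu}$ be a Cartesian tensor operator. Since $\chi$ is the $x$ member of a triplet, the bracket is a component of an isotropic tensor of rank four. Therefore

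$$
\langle O^{\lambda\mu\nu}\rangle=A_1\,\delta_{\lambda x}\delta_{\mu\nu}+A_2\,\delta_{\mu x}\delta_{\lambda\nu}+A_3\,\delta_{\nu x}\delta_{\lambda\mu}. \tag{6}
$$

Let an index $\pm$ denote the combination $x\pm iy$. Then $\langle O^{++-}\rangle=2(A_1+A_2)$, and similarly for the other positions of the minus sign. If these components have nonnegative entries, we obtain

$$
A_1+A_2\ge0,\qquad A_1+A_3\ge0,\qquad A_2+A_3\ge0. \tag{7}
$$

We apply this rule to products of three spins. For distinct sites put $A(ij|k)=\omega(Z_iZ_jX_k)$. The tensor $n_i^\lambda n_j^\mu n_k^\nu$ gives

$$
\omega\big((\mathbf n_i\cdot\mathbf n_j)X_k\big)=3A(ij|k)+A(ik|j)+A(jk|i),\qquad A(ik|j)+A(jk|i)\ge0. \tag{8}
$$

For $n_i^\lambda n_i^\mu n_k^\nu$ with $i\ne k$, the identity $\mathbf n_i^2=\kappa$ gives $A_1+A_2+3A_3=\kappa\phi$. Together with Eq. (7), this yields

$$
\omega\big(\{X_i,Z_i\}Z_k\big)\ge0,\qquad\omega(Z_i^2X_k)\le\tfrac13\kappa\phi,\qquad A(ij|k)\le\tfrac13\kappa\phi. \tag{9}
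$$

The last inequality follows from the second, because $(Z_i-Z_j)^2X_k$ has nonnegative entries.

For $n_i^\lambda n_i^\mu n_i^\nu$, the two contractions of adjacent indices give $\kappa\phi$. The contraction of the outer indices gives $(\kappa-1)\phi$. Solving for $A_2$, we find

$$
\omega(Z_iX_iZ_i)=\tfrac15(\kappa-2)\phi. \tag{10}
$$

## III. Excitation gap

For a bond $e=(i,j)$ with coupling $J_e$, let $h_e=\mathbf S_i\cdot\mathbf S_j$. Its spin current is

$$
K_e=[h_e,X_i+X_j]=2i\eta_i(\mathbf S_i\times\mathbf S_j)^x,\qquad j_e=\langle E|K_e|G\rangle. \tag{11}
$$

The matrix $K_e$ is real and antisymmetric, and $2S(X_i+X_j)\pm K_e$ has nonnegative entries. Also $[H,\sum_iX_i]=\sum_eJ_eK_e$. Writing $j_\perp$ and $j_\parallel$ for the interlayer bonds (rungs) and the in-plane bonds, we have

$$
|j_e|\le4S\phi,\qquad\alpha j_\perp+4j_\parallel=2\Delta\phi. \tag{12}
$$

The equation of motion of the current is $\Delta j_e=\omega([H,K_e])$. Only $e$ and the bonds adjacent to it contribute. For an adjacent bond $(i,k)$,

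$$
[\mathbf S_i\cdot\mathbf S_k,K_e]=2(\mathbf n_j\cdot\mathbf n_k)X_i-2(\mathbf n_i\cdot\mathbf n_j)X_k ,
$$

and Eq. (8) gives

$$
\omega\big([\mathbf S_i\cdot\mathbf S_k,K_e]\big)=-4\left[A(ij|k)-A(jk|i)\right]. \tag{13}
$$

The contribution of the bond itself, $F_e=\omega([h_e,K_e])$, satisfies

$$
2\phi\ \le\ F_e\ \le\ \tfrac83\kappa\phi. \tag{14}
$$

To see this, put $\mathbf L=\mathbf S_i+\mathbf S_j$ and $\mathbf N=\mathbf n_i+\mathbf n_j$. The two spins have equal magnitude, so $\mathbf L\cdot\mathbf N=\mathbf N\cdot\mathbf L=0$. Any vector operator obeys

$$
[\mathbf L^2,[\mathbf L^2,\mathbf N]]=2\{\mathbf L^2,\mathbf N\}-4\mathbf L(\mathbf L\cdot\mathbf N),\qquad\sum_\lambda[L^\lambda,[L^\lambda,\mathbf N]]=2\mathbf N .
$$

Since $h_e=\frac12\mathbf L^2-\kappa$, these identities give

$$
[h_e,K_e]=N^x+\sum_\lambda L^\lambda N^xL^\lambda .
$$

Now apply Eq. (6) to $L^\lambda N^\mu L^\nu$. The two vanishing contractions imply $A_1=A_3=-A_2/4$. Hence

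$$
F_e=2\phi+\tfrac52\,\omega(L^zN^xL^z). \tag{15}
$$

The eigenvalues $m$ of $L^z$ are integers, and $N^x$ changes them by one. Because $m(m\pm1)\ge0$, the operator $L^zN^xL^z$ has nonnegative entries. This proves the lower bound in Eq. (14). For the upper bound we use $L^z=\eta_i(Z_i-Z_j)$ and Eqs. (9) and (10):

$$
\omega(L^zN^xL^z)=2\,\omega\big(Z_iX_iZ_i-\{X_i,Z_i\}Z_j+Z_j^2X_i\big)\le2\phi\left(\frac{\kappa-2}{5}+\frac\kappa3\right).
$$

Consider now a vertical plaquette with rungs $(a,c)$ and $(b,d)$ and in-plane bonds $(c,b)$ and $(a,d)$. By symmetry it has three distinct matrix elements,

$$
A_r=A(ac|b),\qquad A_d=A(ab|c)=A(cd|b),\qquad A_p=A(cb|a)=A(ad|b). \tag{16}
$$

The subscript indicates whether the two $Z$ operators lie on a rung, a diagonal, or an in-plane bond. Equations (8) and (9) give $A_d+A_p\ge0$ and $A_r\le\kappa\phi/3$.

A rung touches eight in-plane bonds. An in-plane bond touches two rungs and six in-plane bonds. The two equations of motion are therefore

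$$
\Delta j_\perp=\alpha F_\perp-32(A_r-A_d), \tag{17}
$$

$$
\Delta j_\parallel=F_\parallel-8\alpha(A_p-A_d)-4\sum\left[A(ij|k)-A(jk|i)\right]. \tag{18}
$$

The last sum runs over six in-plane triples, with $i$ the middle site.

For each such triple, a lattice reflection fixes $i$ and exchanges $j$ and $k$. Thus $A(ij|k)=A(ik|j)$, and both are nonnegative by Eq. (8). By Eq. (9), each term of the sum is then at least $-\kappa\phi/3$. Equations (14) and (18) now give

$$
8\alpha(A_p-A_d)\le\tfrac{32}{3}\kappa\phi-\Delta j_\parallel. \tag{19}
$$

In Eq. (17) we insert $F_\perp\ge2\phi$, $A_r\le\kappa\phi/3$ and $-A_d\le\frac12(A_p-A_d)$. Using Eq. (19), we obtain

$$
\Delta(\alpha j_\perp-2j_\parallel)\ \ge\ 2\phi\left[\alpha^2-\tfrac{16}{3}\kappa(\alpha+2)\right]. \tag{20}
$$

By Eq. (12), $\alpha j_\perp-2j_\parallel=2\Delta\phi-6j_\parallel\le2\phi(\Delta+12S)$. Division by $2\phi$ proves Eq. (2).

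Every estimate above is proportional to $\phi$. For this reason nothing needs to be known about the spectral weight of the lowest triplet, except that it is nonzero.

## IV. Spin 1/2 beyond the mean-field threshold

For $S=1/2$ we show that the rung equation differs from its mean-field form by a nonnegative term. We then bound this term away from zero.

### A. Plaquette identity

The singlet projector of a bond, $P_{ij}=\frac14+\mathbf n_i\cdot\mathbf n_j$, has nonnegative entries. On a rung $(a,c)$ with singlet $|s\rangle$ we use the bond operators [17]

$$
t_\lambda^\dagger=(n_a^\lambda+n_c^\lambda)P_{ac}=|\lambda\rangle\langle s|,\qquad\lambda=x,y,z .
$$

The combinations $t_x\pm it_y$ and their adjoints have nonnegative entries. Moreover $X_a+X_c=t_x^\dagger+t_x$ and $K_{ac}=t_x^\dagger-t_x$, so that $j_\perp\le2\phi$.

Label the two rungs of the plaquette by 1 and 2, and put

$$
T=t_{1x}+t_{2x},\qquad p=P_{cb}+P_{ad},\qquad|\bar\lambda\rangle=|\lambda s\rangle+|s\lambda\rangle,\qquad|\Theta\rangle=\sum_\lambda|\lambda\lambda\rangle .
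$$

In terms of the operators $\mathbf N$ and $\mathbf L$ of the two rungs, $2p=1+\mathbf N_1\cdot\mathbf N_2-\mathbf L_1\cdot\mathbf L_2$. Therefore

$$
\begin{aligned}
2p|ss\rangle&=|ss\rangle+|\Theta\rangle,\\
2p|\lambda s\rangle&=2p|s\lambda\rangle=|\bar\lambda\rangle,\\
2p|\lambda\mu\rangle&=|\lambda\mu\rangle-|\mu\lambda\rangle+\delta_{\lambda\mu}\big(|ss\rangle+|\Theta\rangle\big).
\end{aligned} \tag{21}
$$

It follows that

$$
T+T^\dagger-[p,T^\dagger-T]=\Gamma+\Gamma^\dagger,\qquad\Gamma=\sum_\nu|\bar\nu\rangle\big(\langle x\nu|+\langle\nu x|\big). \tag{22}
$$

Indeed, the left-hand side is Hermitian and changes the parity of the number of triplets. By Eq. (21) it annihilates $|ss\rangle$ and sends $|\lambda\mu\rangle$ to $\delta_{\lambda x}|\bar\mu\rangle+\delta_{\mu x}|\bar\lambda\rangle$.

Define $g=\omega(\Gamma)/2\phi$. Equation (13) gives $\omega([p,T^\dagger-T])=16(A_r-A_d)$, so Eq. (22) becomes

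$$
A_r-A_d=\tfrac14\phi(1-g). \tag{23}
$$

Both bounds in Eq. (14) equal $2\phi$ for $S=1/2$. Equation (17) and $j_\perp\le2\phi$ then give

$$
\Delta\ \ge\ \alpha-4+4g. \tag{24}
$$

We shall need two inequalities for $\Gamma$:

$$
\Gamma\succeq0,\qquad\Gamma p\ \succeq\ T^\dagger-\tfrac32\Gamma^\dagger-\tfrac16\Gamma. \tag{25}
$$

To prove them, note from Eq. (21) that

$$
\Gamma p=|\bar x\rangle\big(\langle ss|+\langle\Theta|\big)=T^\dagger-Q^\dagger+\Omega ,
$$

where

$$
Q=\sum_\nu\big(|s\nu\rangle\langle x\nu|+|\nu s\rangle\langle\nu x|\big),\qquad\Omega=|\bar x\rangle\langle\Theta| .
$$

Split each of $\Gamma$, $Q$ and $\Omega$ into two parts according to the rung on which the final triplet lies. The parts for rung 2 are contractions of the tensor

$$
O^{\lambda\mu\nu}=t_{2\nu}^\dagger t_{1\lambda}t_{2\mu}=|s\nu\rangle\langle\lambda\mu| ,
$$

to which Eq. (7) applies. Their brackets are

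$$
\langle\Gamma_2\rangle=4A_1+4A_2+2A_3,\qquad\langle Q_2\rangle=3A_1+A_2+A_3,\qquad\langle\Omega_2\rangle=A_1+A_2+3A_3 .
$$

Hence

$$
\begin{aligned}
\langle\Gamma_2\rangle&=3(A_1+A_2)+(A_1+A_3)+(A_2+A_3)\ge0,\\
\langle\tfrac32\Gamma_2-Q_2\rangle&=3(A_1+A_2)+2(A_2+A_3)\ge0,\\
\langle\tfrac16\Gamma_2+\Omega_2\rangle&=\tfrac53\left[(A_1+A_3)+(A_2+A_3)\right]\ge0 .
\end{aligned}
$$

The parts for rung 1 are treated in the same way. Since $O\succeq0$ is equivalent to $O^\dagger\succeq0$, Eq. (25) follows. In particular $g\ge0$.

### B. Imaginary-time expansion

Let $V$ be the sum of $P_{ij}$ over the 14 in-plane bonds that touch the plaquette, including the two in $p$. Define

$$
U(\tau)=e^{\tau(E_0-H-V)} .
$$

In the generator of $U$, the only term acting on the plaquette is $\alpha(P_{ac}+P_{bd})$. The operator $\Gamma$ raises the number of rung singlets by one, and $T^\dagger$ lowers it by one. Thus

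$$
\Gamma U(\tau)=e^{-\alpha\tau}U(\tau)\Gamma,\qquad U(\tau)T^\dagger=e^{-\alpha\tau}T^\dagger U(\tau). \tag{26}
$$

The operators $p$, $V-p$, $U(\tau)$ and $e^{\tau(E_0-H)}-U(\tau)$ are symmetric and rotationally invariant, and they have nonnegative entries. For the last two this follows from the Dyson series. All four therefore preserve admissibility, and the relation $\succeq$ survives multiplication by them on either side.

In this subsection let $\langle O\rangle=\langle u|O|v\rangle$, with $(u,v)=(E,G)$ or $(G,E)$. Let $\delta_u,\delta_v\in\{0,\Delta\}$ be the excitation energies of the two states. By the preceding remark,

$$
0\le\langle U(\tau)O\rangle\le\langle O\rangle,\qquad0\le\langle OU(\tau)\rangle\le\langle O\rangle\qquad\text{for }O\succeq0. \tag{27}
$$

Integrating the derivative of $e^{\delta_v\tau}U(\tau)|v\rangle$ gives

$$
|v\rangle=e^{\delta_v\tau_0}U(\tau_0)|v\rangle+\int_0^{\tau_0}e^{\delta_v\tau}U(\tau)V|v\rangle\,d\tau .
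$$

We apply $\langle u|\Gamma$ to this identity. All terms are nonnegative, and we keep only the part $p$ of $V$. Equations (25)–(27) then yield

$$
\langle\Gamma\rangle\ \ge\ \int_0^{\tau_0}e^{-\alpha\tau}\left[\langle U(\tau)T^\dagger\rangle-\tfrac32\langle\Gamma^\dagger\rangle-\tfrac16\langle\Gamma\rangle\right]d\tau. \tag{28}
$$

The first term in the integrand decays at a limited rate. By Eqs. (26) and (27),

$$
\frac{d}{d\tau}\langle UT^\dagger\rangle=-\delta_u\langle UT^\dagger\rangle-e^{-\alpha\tau}\langle VT^\dagger U\rangle\ \ge\ -\Delta\langle T^\dagger\rangle-e^{-\alpha\tau}\langle VT^\dagger\rangle .
$$

With $y=(1-e^{-\alpha\tau})/\alpha$, this gives

$$
\langle U(\tau)T^\dagger\rangle\ge(1-\Delta\tau_0)\langle T^\dagger\rangle-y\langle VT^\dagger\rangle\qquad(0\le\tau\le\tau_0).
$$

We insert this in Eq. (28), where $e^{-\alpha\tau}d\tau=dy$, and average over the two choices of $(u,v)$. Since $\omega(T^\dagger)=2\phi$, the result is

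$$
\left(1+\tfrac53y_0\right)g\ \ge\ y_0(1-\Delta\tau_0)-\tfrac12y_0^2\,w, \tag{29}
$$

where $y_0=y(\tau_0)$ and $w=\omega(VT^\dagger)/2\phi$.

### C. Lower bound on the gap

It remains to bound $w$. By symmetry $w=\omega(Vt^\dagger)/\phi$, where $t=t_{1x}$ acts on the rung $(a,c)$. For $S=1/2$, Eq. (9) reads $A(ij|k)\le\phi/4$.

Six bonds $f$ in $V$ do not touch this rung. Their projectors commute with $t$, so Eq. (8) gives

$$
\omega(P_ft^\dagger)=\tfrac12\,\omega\big(P_f(X_a+X_c)\big)\le\tfrac14\phi+\tfrac54\phi=\tfrac32\phi. \tag{30}
$$

The other eight bonds are equivalent to $(c,b)$. Using $\{P_{cb},X_c\}=\frac12(X_c+X_b)$ and Eqs. (8) and (13), we find

$$
\begin{aligned}
\omega(P_{cb}t^\dagger)&=\tfrac14\,\omega\big(\{P_{cb},X_a+X_c\}+[P_{cb},K_{ac}]\big)\\
&=\tfrac38\phi+\tfrac32(A_r+A_p-A_d)+A_d .
\end{aligned} \tag{31}
$$

For variables equal to $\pm\frac12$ we have $Z_aZ_c+Z_aZ_d-Z_cZ_d\le\frac14$. By Eq. (16) this implies $A_r+A_p-A_d\le\phi/4$. Equation (23) and $A_r\le\phi/4$ imply $A_d\le g\phi/4$. Thus Eq. (31) is at most $\frac14(3+g)\phi$. Adding the 14 bonds gives

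$$
w\le15+2g. \tag{32}
$$

Suppose first that $\alpha\le10$, and choose $y_0=1/15$. Then $\tau_0=-\alpha^{-1}\ln(1-\alpha/15)\le0.11$. Equations (29) and (32) give

$$
4g\ \ge\ \tfrac{30}{251}(1-2\tau_0\Delta)\ \ge\ 0.119-0.03\,\Delta .
$$

With Eq. (24) we obtain $1.03\,\Delta\ge\alpha-3.881$, which implies Eq. (3).

For $\alpha>10$, Eq. (24) and $g\ge0$ give $\Delta\ge\alpha-4$, which is stronger than Eq. (3). This completes the proof of (ii).

## V. Staggered magnetization

In this section $\langle\cdot\rangle_G$ denotes the ground-state expectation value. Néel order means $\liminf_{L\to\infty}m_L^2>0$, where

$$
m_L^2=(2L^2)^{-2}\Big\langle\Big(\sum_i\mathbf n_i\Big)^2\Big\rangle_G .
$$

Let $\epsilon_\perp$ and $\epsilon_\parallel$ be the values of $\langle\mathbf n_i\cdot\mathbf n_j\rangle_G=3\langle X_iX_j\rangle_G$ on the two kinds of bond. Both are nonnegative by the sign rule. A spin coupled to four others has lowest energy $-S(4S+1)$, so $\epsilon_\parallel\le S(S+\frac14)$ [18].

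We introduce

$$
u_k=\frac1L\sum_re^{ik\cdot r}(Z_{r,1}+Z_{r,2}),\qquad C(k)=\langle u_k^\dagger u_k\rangle_G,\qquad\gamma_k=\tfrac12(\cos k_x+\cos k_y).
$$

Rotational invariance and Parseval's identity give

$$
m_L^2=\frac{3C(0)}{4L^2},\qquad\frac1{L^2}\sum_kC(k)=\tfrac23(\kappa+\epsilon_\perp). \tag{33}
$$

The first moment of the spectral weight is a double commutator:

$$
f(k)=\sum_n(E_n-E_0)|\langle n|u_k|G\rangle|^2=\tfrac43\left[\alpha\epsilon_\perp+2\epsilon_\parallel(1+\gamma_k)\right]. \tag{34}
$$

### A. Disordered region

The vector $u_k|G\rangle$ has total spin one, so $C(k)\le f(k)/\Delta$. When the right-hand side of Eq. (2) or (3) is positive, $C(k)$ is therefore bounded uniformly in $L$. Then $m_L^2=O(L^{-2})$, and there is no Néel order.

### B. Ordered region

We use the reflection inequality of Kennedy, Lieb and Shastry [14]. Let $\mathcal E(A,B;C,D)$ be the lowest eigenvalue of

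$$
A\otimes1+1\otimes B-\sum_mC_m\otimes D_m .
$$

Here all matrices are real, $A$ and $B$ are symmetric, and for each $m$ the matrices $C_m,D_m$ are both symmetric or both antisymmetric. The inequality states that

$$
2\mathcal E(A,B;C,D)\ge\mathcal E(A,A;C,C)+\mathcal E(B,B;D,D).
$$

Take a real field $\xi_i=\xi_r$ that is the same in the two layers, and define

$$
H(\xi)=H+\sum_{\text{in-plane }(ij)}\left[\tfrac12(\xi_i-\xi_j)^2-(\xi_i-\xi_j)(Z_i-Z_j)\right].
$$

Rotate one sublattice by $\pi$ about the $y$ axis. Up to single-site terms, each in-plane bond becomes

$$
-S_i^xS_j^x-(iS_i^y)(iS_j^y)-(S_i^z-\xi_i)(S_j^z-\xi_j),
$$

in which every factor is real. A vertical plane that bisects in-plane bonds cuts no rung. The reflection inequality therefore applies to such planes for every $\alpha$.

Among the fields that minimize the ground-state energy of $H(\xi)$, choose one with the fewest bonds on which $\xi_i\ne\xi_j$. If there were such a bond, reflection through it would give two minimizers, and one of them would have fewer such bonds. Hence a constant field is a minimizer. Second-order perturbation theory in $\xi$ now gives

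$$
\sum_{n\ne0}\frac{|\langle n|u_k|G\rangle|^2}{E_n-E_0}\le\frac1{4(1-\gamma_k)}\qquad(k\ne0).
$$

Combining this with Eq. (34) by the Cauchy–Schwarz inequality, we get

$$
C(k)\le\left[\frac{\alpha\epsilon_\perp+2\epsilon_\parallel(1+\gamma_k)}{3(1-\gamma_k)}\right]^{1/2}\qquad(k\ne0). \tag{35}
$$

Let $I_0$ and $I_1$ be the Brillouin-zone averages of $(1-\gamma_k)^{-1/2}$ and $(1+\gamma_k)(1-\gamma_k)^{-1/2}$. The singularity is of order $1/|k|$, so the corresponding lattice sums converge to these averages. We insert Eq. (35) in Eq. (33) and apply the Cauchy–Schwarz inequality with weight $(1-\gamma_k)^{-1/2}$. This gives

$$
2m_L^2\ \ge\ \kappa+\epsilon_\perp-\left[\tfrac34I_0^2\,\alpha\epsilon_\perp+\tfrac32I_0I_1\,\epsilon_\parallel\right]^{1/2}-o(1). \tag{36}
$$

The two integrals can be bounded by hand. Put $a_n=4^{-n}\binom{2n}{n}$ and $c_n=a_{2n}a_n^2$. The average of $\gamma_k^{2n}$ is $a_n^2$, and odd powers average to zero. The binomial series then gives

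$$
I_0=1+\sum_{n\ge1}c_n,\qquad I_1=2I_0-1+\sum_{n\ge1}\frac{c_n}{4n-1}.
$$

Rounded upward, $c_1,\dots,c_4$ are $0.093750$, $0.038453$, $0.022030$ and $0.014684$. The Wallis inequality $a_n\le[\pi(n+\frac14)]^{-1/2}$ implies $c_n\le(2\pi^3)^{-1/2}(n+\frac15)^{-3/2}$. By convexity,

$$
\sum_{n\ge5}c_n\le(2\pi^3)^{-1/2}\int_{9/2}^\infty\left(x+\tfrac15\right)^{-3/2}dx<0.11716 .
$$

Using $4n-1\ge19$ in the tail of the second series, we obtain $I_0<1.2861$ and $I_1<1.619$. Consequently $\frac34I_0^2<1.241$ and $\frac32I_0I_1<\frac{25}8$.

Let $q^2=\kappa^2-\frac{25}8S(S+\frac14)$, which is positive for $S\ge1$, and take $q>0$. The square of $\kappa+\epsilon_\perp$ exceeds the quantity under the root in Eq. (36) by at least

$$
(\epsilon_\perp-q)^2+\left[2(\kappa+q)-1.241\,\alpha\right]\epsilon_\perp. \tag{37}
$$

Under condition (4) the coefficient of the last term is positive, because $1.241\times1.61<2$. Expression (37) then has a positive minimum over the allowed range $0\le\epsilon_\perp\le\kappa$. Hence $\liminf m_L^2>0$, and (iii) is proved.

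## VI. Discussions

The table compares the proved ranges with numerical estimates from the literature.

| $S$ | Néel order proved for $0<\alpha\le$ | Numerical $\alpha_c$ | Spin gap proved for $\alpha\ge$ |
|---|---|---|---|
| 1/2 | – | 2.5220 [4] | 3.89 |
| 1 | 3.71 | 7.150 [7] | 12.4 |
| 3/2 | 9.93 | 13.634 [7] | 21.9 |
| 2 | 17.2 | 22.1 [6] | 33.9 |
| 4 | 62.1 | 74.1 [6] | 108.7 |

For every $S\ge1$, both an ordered phase and a spin-gapped phase are established, so an order–disorder transition must occur. At large spin,

$$
3.22\ \le\ \liminf_{S\to\infty}\frac{\alpha_c}{S(S+1)}\ \le\ \limsup_{S\to\infty}\frac{\alpha_c}{S(S+1)}\ \le\ \frac{16}{3}. \tag{38}
$$

The same bounds hold for the coupling at which the spin gap opens. This proves the order of growth proposed in Ref. [6], whose estimate $3.72$ lies inside the interval. It rules out the linear growth found in Schwinger-boson theory [5].

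For $S=1/2$, the threshold for a proved spin gap moves from $10$ [9] to $3.881$. This excludes the Schwinger-boson value $4.48$, the spin-wave value $4.24$, and the dimer mean-field value $4$. In the range of Eq. (3), the gap found in Ref. [3] is thus a property of the exact spectrum. The single-mode formula could not decide this, since even with the exact ground state it bounds the excitation energy only from above.

Several questions remain open. Our bound for $S=1/2$ does not reach the variational estimate $3.51$ or the Monte Carlo value $2.522$, and Eq. (4) gives no ordered region for this spin. Equations (2) and (3) concern states of nonzero total spin, whereas Ref. [9] also controls singlet excitations in its smaller range. We have also not shown that the gap opens at exactly the coupling where the order disappears.

In conclusion, the Marshall sign rule turns the equations of motion of the bond currents into explicit lower bounds on the spin gap. Together with the infrared bound, they show that the critical coupling of the bilayer is of order $S(S+1)$. For $S=1/2$ they give $\alpha_c\le3.881$.
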